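\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lm}{\operatorname{lm}}

\begin{document}

\title[The universal deformation of principal subspaces]{The universal deformation of principal subspaces for $\widehat{\mathfrak{sl}}_2$}
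\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the formal deformations of the Feigin--Stoyanovsky principal subspace $W(k\Lambda_0)$, regarded as a bigraded commutative algebra, at every level $k\geq1$. The answer does not depend on $k$. There is a universal deformation, and its base is the formal plane with the Weierstrass invariants $g_2,g_3$ as coordinates. Its defining relations are given by a closed formula in values of the Weierstrass $\sigma$-function. The classical integrability relation corresponds to the cuspidal cubic, and the quantum integrability relations of $U_q(\widehat{\mathfrak{sl}}_2)$ correspond to the nodal cubics. Every other deformation is elliptic.
\end{abstract}

\maketitle

\section*{Introduction}

The principal subspace $W(k\Lambda_0)$ of the level $k$ vacuum module for $\widehat{\mathfrak{sl}}_2$ was introduced by B.~L.~Feigin and A.~V.~Stoyanovsky in \cite{FS}. It is the commutative algebra generated by the coefficients of one current $x(z)$, subject to the integrability relation
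\begin{equation}\label{classical}
x(z)^{k+1}=0
\end{equation}
(see \cite{CLM} for a proof of this presentation). Its character is the sum side of an Andrews--Gordon identity, and for $k=1$ that of the first Rogers--Ramanujan identity.

The quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$ provides a way of changing \eqref{classical} without changing the character. Following the work of J.~Ding and T.~Miwa \cite{DM}, Ding and Feigin \cite{DF} found a commutative current which satisfies the quantum integrability relation
\begin{equation}\label{quantum}
x(zq^{-k})\,x(zq^{-k+2})\cdots x(zq^{k})=0 .
\end{equation}
The same relation appears as the simplest wheel condition in the work of Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin on Macdonald polynomials \cite{FJMM}. S.~Ko\v{z}i\'c used it in \cite{Ko1} to construct quasi-particle bases of quantum principal subspaces. In \cite{Ko2} he studied, at level one, operators with the undeformed relation and operators with a $q$-deformed relation, and obtained the Rogers--Ramanujan series from both. This suggests a basic question: in which ways can the integrability relation be deformed so that the character is preserved, and what is the place of \eqref{quantum} among them?

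The closest earlier work known to us is that of Feigin and A.~Odesskii \cite{FO}. They expressed flatness of deformations of the algebra with relations $x_ix_{i+1}\cdots x_{i+k-1}=0$, $i\in\ZZ$, by functional equations, and solved these equations in theta functions. They also proposed a conjectural flat deformation of the algebra with relations $x_i^2=x_ix_{i+1}=0$, whose monomials are the Rogers--Ramanujan monomials \cite[Conjecture 5.1]{FO}.

In this paper we answer the question for formal deformations, at all levels. Write $x(z)=\sum_{i\geq1}x_iz^{i-1}$. Let $[m]=\sigma(m;g_2,g_3)$ be the value at an integer $m$ of the Weierstrass $\sigma$-function with invariants $g_2,g_3$. Denote by $E_k(g_2,g_3)$ the commutative algebra with generators $x_1,x_2,\ldots$ and relations
\begin{equation}\label{elliptic}
\sum_{i_1+\cdots+i_{k+1}=n}\ \prod_{a=1}^{k+1}\frac{[(k+2)i_a-i_1-\cdots-i_a]}{[i_1+\cdots+i_a]}\ x_{i_1}\cdots x_{i_{k+1}}=0,\qquad n\geq k+1 .
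\end{equation}
By a deformation we mean a flat deformation of the commutative algebra which respects its gradings by charge and by weight. No further symmetry is imposed, and the coefficients of the deformed relations are arbitrary. Our main result is the following.

\begin{thm*}[\textbf{\ref{main}}]
Let $k\geq1$, and let $B$ be a complete Noetherian local $\CC$-algebra with maximal ideal $\mm$ and residue field $\CC$. For all $g_2,g_3\in\mm$ the algebra $E_k(g_2,g_3)$ is a deformation of $W(k\Lambda_0)$ over $B$. Every deformation of $W(k\Lambda_0)$ over $B$ is isomorphic to $E_k(g_2,g_3)$ for exactly one pair $g_2,g_3\in\mm$.
\end{thm*}

The pair $g_2=g_3=0$ gives \eqref{classical}, and the discriminant curve $g_2^3=27g_3^2$ gives \eqref{quantum}. So the deformations of the principal subspace are rational, trigonometric or elliptic, as in the Belavin--Drinfeld classification of $r$-matrices \cite{BD}, and quantum integrability is exactly the trigonometric case.

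Section \ref{sec1} fixes the notation. In Section \ref{sec2} we show that the relations \eqref{elliptic} have one linear syzygy in each weight, with coefficients $[m]$. This comes from a theta function identity of the kind considered in \cite{FO}; we include a proof but make no claim that the identity is new. In Section \ref{sec3} we deduce that $E_k(g_2,g_3)$ has the Gordon monomial basis. These two sections give the existence part of the theorem, and they are close in spirit to \cite{FO}.

The main work is the converse. In Section \ref{sec4} we bound the space of first order deformations by the codimension of a certain subalgebra in a ring of quasi-invariants in two variables. We show that this codimension is concentrated at one point, where it is computed from a configuration of three charges $1$, $k+1$, $-k-2$ on a line. Only two dimensions remain, in degrees $5$ and $7$, and they are accounted for by the expansion $\sigma(y)=y-g_2y^5/240-g_3y^7/840-\cdots$. The theorem and its consequences are proved in Section \ref{sec5}.

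\section{Preliminaries}\label{sec1}

\subsection{Principal subspaces}
Throughout the paper $k\geq1$ is fixed, and
$$h=k+1,\qquad N=k+2 .$$
For a tuple $\ii$ we write $|\ii|$ for the sum of its entries and $\ii^{(a)}$ for the tuple obtained by deleting the $a$th entry.

For a commutative $\CC$-algebra $B$ set $S_B=B[x_1,x_2,\ldots]$. This algebra is bigraded, with $x_i$ of \emph{charge} $1$ and \emph{weight} $i$. Given a symmetric function $c\colon\ZZ_{>0}^h\to B$, define
$$r_n=\sum_{|\ii|=n}c(\ii)\,x_{i_1}\cdots x_{i_h}\quad(n\geq h),\qquad A(c)=S_B/(r_h,r_{h+1},\ldots).$$
For $B=\CC$ and $c=1$ the $r_n$ are the coefficients of $x(z)^{k+1}$, and $A(1)$ is the principal subspace $W(k\Lambda_0)$, by \cite{FS,CLM}. The reader may take this as the definition of $W(k\Lambda_0)$.

We say that $c'$ is a \emph{rescaling} of $c$ if
\begin{equation}\label{rescale}
c'(\ii)=\lambda_{|\ii|}\,\mu_{i_1}\cdots\mu_{i_h}\,c(\ii)
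\end{equation}
for some invertible $\lambda_n,\mu_i\in B$. In this case $A(c')\cong A(c)$.

A \emph{linear syzygy} of weight $n$ is a family $\alpha(i,n)\in B$, $1\leq i\leq n-h$, such that $\sum_i\alpha(i,n)x_ir_{n-i}=0$ in $S_B$. Comparing coefficients, we see that this is equivalent to
\begin{equation}\label{syzygy}
\sum_{a=1}^N\alpha(i_a,n)\,c(\ii^{(a)})=0\qquad\text{for all }\ii\in\ZZ_{>0}^N\text{ with }|\ii|=n .
\end{equation}
For $c=1$ one solution is $\alpha(i,n)=Ni-n$. It is the familiar identity $x(z)\,(x(z)^h)'=h\,x'(z)\,x(z)^h$; see \cite{BGK} for its role at level one.

\subsection{Deformations}
Let $B$ be a complete Noetherian local $\CC$-algebra with maximal ideal $\mm$ and residue field $\CC$.

\begin{defn}
A \emph{deformation} of $W(k\Lambda_0)$ over $B$ is a bigraded commutative $B$-algebra $A$, whose homogeneous components are free $B$-modules of finite rank, together with an identification of bigraded algebras $A/\mm A=W(k\Lambda_0)$. Isomorphisms of deformations preserve the bigrading and induce the identity on $W(k\Lambda_0)$.
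\end{defn}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] Every deformation is isomorphic to some $A(c)$ with $c\equiv1\bmod\mm$.
\item[(b)] Two deformations $A(c)$, $A(c')$ of this form are isomorphic if and only if \eqref{rescale} holds with $\lambda_n,\mu_i\in1+\mm$.
\item[(c)] If $A(c)$ is a deformation, then every linear syzygy modulo an ideal of $B$ lifts to a linear syzygy over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Homogeneous lifts of the $x_i$ generate a deformation $A$, by Nakayama's lemma. Let $I$ be the kernel of $S_B\to A$. Since the components of $A$ are free, those of $I$ are direct summands of the components of $S_B$, and $I/\mm I$ is the ideal of $W(k\Lambda_0)$. Hence $I$ is generated by homogeneous lifts of the coefficients of $x(z)^{k+1}$, which is (a). The components of $A$ of charge $1$ and those of $I$ of charge $h$ have rank one, which gives (b). Finally, the elements $x_ir_{n-i}$ span the component of $I$ of charge $N$ and weight $n$. This component is a free direct summand of the corresponding component of $S_B$, so the module of relations among these elements commutes with base change. This gives (c).
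\end{proof}

\subsection{Elliptic numbers}
We recall some standard facts about the Weierstrass function
\begin{equation}\label{sigma}
\sigma(y)=\sigma(y;g_2,g_3)=y-\frac{g_2}{240}\,y^5-\frac{g_3}{840}\,y^7+\cdots,
\end{equation}
see \cite[Chapter 23]{DLMF}. It is entire in $(y,g_2,g_3)$ and odd in $y$, and all omitted terms have degree at least two in $g_2,g_3$. If $g_2^3\neq27g_3^2$ and $\omega(\ZZ+\tau\ZZ)$ is the period lattice, with $\operatorname{Im}\tau>0$, then $\sigma(y)$ is a constant multiple of $e^{\lambda y^2}\vartheta(y/\omega)$ for some $\lambda\in\CC$, where
$$\vartheta(y)=\sum_{n\in\ZZ}(-1)^n\exp\left(\pi\sqrt{-1}\,\big(\tau(n-\tfrac12)^2-2(n-\tfrac12)y\big)\right).$$
On the discriminant curve we have
\begin{equation}\label{trig}
\sigma\left(y;\tfrac43\kappa^4,-\tfrac8{27}\kappa^6\right)=e^{-\kappa^2y^2/6}\,\frac{\sinh\kappa y}{\kappa}.
\end{equation}

For $m\in\ZZ$ set $[m]=\sigma(m;g_2,g_3)$. We call $(g_2,g_3)$ \emph{admissible} in two situations: when $B=\CC$ and $[m]\neq0$ for all $m\geq1$, and when $B$ is a complete local algebra as above and $g_2,g_3\in\mm$. In both cases $[m]$ is an invertible element of $B$ for $m\neq0$.

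\section{Elliptic integrability relations}\label{sec2}

\subsection{A functional equation}
Let $\alpha$ be a nonzero odd entire function. We consider symmetric functions $C$ on $\CC^h$ which satisfy
\begin{equation}\label{FE}
\sum_{a=1}^N\alpha(Ny_a-|\yy|)\,C(\yy^{(a)})=0,\qquad\yy\in\CC^N .
\end{equation}
Define the symmetric meromorphic function
\begin{equation}\label{calpha}
c_\alpha(y_1,\ldots,y_h)=\frac1{h!}\sum_{w\in\mathfrak{S}_h}\prod_{a=1}^h\frac{\alpha(Ny_{w(a)}-y_{w(1)}-\cdots-y_{w(a)})}{\alpha(y_{w(1)}+\cdots+y_{w(a)})}.
\end{equation}

\begin{lem}\label{unique}
If $C$ is a nonzero symmetric entire solution of \eqref{FE}, then $C(0)\neq0$ and $C=C(0)\,c_\alpha$.
\end{lem}

\begin{proof}
For $T\subseteq\{1,\ldots,h\}$ let $C_T$ be the value of $C$ after the variables outside $T$ are set to zero, and let $s_T=\sum_{a\in T}y_a$. Apply \eqref{FE} to the tuple consisting of the $y_a$, $a\in T$, and $N-|T|$ zeros. Since $\alpha$ is odd, we get
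$$(N-|T|)\,\alpha(s_T)\,C_T=\sum_{a\in T}\alpha(Ny_a-s_T)\,C_{T\setminus\{a\}} .$$
Iterating gives $C=C(0)c_\alpha$.
\end{proof}

If $\alpha(y)$ is multiplied by $e^{\lambda y^2}$, then \eqref{calpha} is multiplied by $e^{\lambda G}$, where
\begin{equation}\label{gauss}
G(y_1,\ldots,y_h)=N\big(h(y_1^2+\cdots+y_h^2)-(y_1+\cdots+y_h)^2\big).
\end{equation}
This does not affect the validity of \eqref{FE} for $C=c_\alpha$, because for $\yy\in\CC^N$ the sum $(Ny_a-|\yy|)^2+G(\yy^{(a)})$ does not depend on $a$. Note also that multiplication by $e^{\lambda G}$ is a rescaling in the sense of \eqref{rescale}.

\begin{pro}\label{theta}
Let $g_2,g_3\in\CC$ satisfy $g_2^3\neq27g_3^2$. Then $c_\sigma$ is entire, is invariant under simultaneous translation of its variables, and satisfies \eqref{FE} with $\alpha=\sigma$.
\end{pro}

\begin{proof}
By Lemma \ref{unique} and the remarks above, it suffices to find a nonzero, symmetric, translation invariant entire solution of \eqref{FE} for $\alpha=\vartheta$.

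For $\nu\in\ZZ^l$ let $\varepsilon_l(\nu)$ be the determinant of the $l\times l$ matrix whose $(a,b)$ entry is $1$ if $\nu_a\equiv b-1\bmod l$, and $0$ otherwise. It is alternating in $\nu$, and adding $n$ to all entries of $\nu$ multiplies it by $(-1)^{(l-1)n}$. Write $\bar\nu$ for $\nu$ with its mean subtracted from each entry, and set
$$e(\nu,\yy)=\exp\left(\pi\sqrt{-1}\,\Big(\frac{\tau}{hN}\,\bar\nu\cdot\bar\nu+2\,\bar\nu\cdot\yy\Big)\right).$$
Define
$$\Theta(\yy)=\sum_{\nu\in\ZZ^h,\ |\nu|=h(h-1)/2}\varepsilon_h(\nu)\,\varepsilon_N(\nu_1,\ldots,\nu_h,h)\,e(\nu,\yy).$$
This function is entire, symmetric and translation invariant. It is nonzero because of the term $\nu=(0,1,\ldots,h-1)$.

For $\mu\in\ZZ^N$ we have $\sum_a(-1)^a\varepsilon_h(\mu^{(a)})=0$. Indeed, up to sign this is the determinant whose columns are the $h$ indicator vectors of the residues of $\mu$ modulo $h$ and their sum $(1,\ldots,1)$. Therefore
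\begin{equation}\label{cancel}
\sum_{a=1}^N\ \sum_{\mu\in\ZZ^N,\ |\mu|=hN/2}\varepsilon_N(\mu^{(a)},\mu_a)\,\varepsilon_h(\mu^{(a)})\,e(\mu,\yy)=0 .
\end{equation}
Fix $a$. A term vanishes unless $|\mu^{(a)}|\equiv h(h-1)/2\bmod h$, that is, unless $h$ divides $\mu_a$. Write $\mu_a=h-hn$ and $\mu^{(a)}=\nu+(n,\ldots,n)$, so that $|\nu|=h(h-1)/2$. Since $\mu_a-n\equiv h\bmod N$, the product of the two signs is $(-1)^n\varepsilon_h(\nu)\varepsilon_N(\nu,h)$. Moreover,
$$\bar\mu\cdot\bar\mu=\bar\nu\cdot\bar\nu+hN(n-\tfrac12)^2,\qquad\bar\mu\cdot\yy=\bar\nu\cdot\yy^{(a)}-(n-\tfrac12)(Ny_a-|\yy|).$$
So the inner sum in \eqref{cancel} equals $\vartheta(Ny_a-|\yy|)\,\Theta(\yy^{(a)})$.
\end{proof}

\subsection{The algebras $E_k(g_2,g_3)$}
Let $g=(g_2,g_3)$ be admissible, and let $c_g\colon\ZZ_{>0}^h\to B$ be given by \eqref{calpha} with $\alpha(m)=[m]$. Then $E_k(g_2,g_3)=A(c_g)$ is the algebra with relations \eqref{elliptic}. Formula \eqref{calpha} shows that $c_g(m,\ldots,m)=1$.

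\begin{kor}\label{ellsyz}
For admissible $g$ we have $c_g(i_1+1,\ldots,i_h+1)=c_g(i_1,\ldots,i_h)$ and
\begin{equation}\label{ellFE}
\sum_{a=1}^N[Ni_a-|\ii|]\,c_g(\ii^{(a)})=0,\qquad\ii\in\ZZ_{>0}^N .
\end{equation}
\end{kor}

\begin{proof}
After clearing the denominators $[m]$, each of these equations is an identity between entire functions of $(g_2,g_3)$. It holds on a dense set by Proposition \ref{theta}, so it holds identically, and also for the Taylor series at the origin.
\end{proof}

\begin{rem}\label{qcase}
For $\alpha(y)=y$ the function $C=1$ solves \eqref{FE}, so $c_{(0,0)}=1$. For $q=e^\kappa$ and $\alpha(y)=q^y-q^{-y}$, a solution is
$$C(\yy)=\frac1{h!}\sum_{w\in\mathfrak{S}_h}q^{\sum_a(2a-h-1)y_{w(a)}} .$$
To see this, expand $\sum_{w\in\mathfrak{S}_N}q^{\sum_a(2a-N-1)y_{w(a)}}$ once according to the value of $w(N)$ and once according to the value of $w(1)$, and subtract. The relations of $A(C)$ are the coefficients of \eqref{quantum}. By Lemma \ref{unique}, \eqref{trig} and \eqref{gauss}, the algebra $E_k(\frac43\kappa^4,-\frac8{27}\kappa^6)$ is therefore a rescaling of the algebra defined by the quantum integrability relation.
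\end{rem}

\begin{ex}
For $k=1$, equation \eqref{ellFE} at $(i,i,j)$ gives $c_g(i,j)=[2(j-i)]/(2[j-i])$ for $i\neq j$. Up to a rescaling, we may replace $[m]$ by the elliptic divisibility sequence $[m]/[1]^{m^2}$ of \cite{W}. The sequence $1,1,-1,1,2,-1,-3,-5,7,-4,-23,29,\ldots$, which belongs to the point $(0,0)$ on $y^2+y=x^3-x$, gives
\begin{gather*}
r_2=x_1^2,\qquad r_3=x_1x_2,\qquad r_4=x_2^2+x_1x_3,\qquad r_5=x_2x_3+x_1x_4,\\
r_6=x_3^2+x_2x_4-5x_1x_5,\qquad r_7=x_3x_4+x_2x_5-2x_1x_6,\\
r_8=x_4^2+x_3x_5-5x_2x_6-29x_1x_7 .
\end{gather*}
The syzygy of weight $9$ is $x_1r_8+x_2r_7-x_4r_5-x_5r_4+7x_6r_3+29x_7r_2=0$.
\end{ex}

\section{Combinatorial bases}\label{sec3}

\subsection{Basis for $E_k(g_2,g_3)$}
Set
$$\mathfrak{B}_k=\left\{x_1^{f_1}x_2^{f_2}\cdots\ \middle|\ f_m+f_{m+1}\leq k\text{ for all }m\geq1\right\}.$$
For two monomials of the same bidegree write $M\succ M'$ if, at the smallest index where their exponents differ, $M$ has the smaller exponent. This order is compatible with multiplication. We denote leading monomials by $\lm$.

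\begin{thm}\label{basis}
For admissible $(g_2,g_3)$ the set $\mathfrak{B}_k$ is a $B$-basis of $E_k(g_2,g_3)$.
\end{thm}

\begin{proof}
Let $c_j$ be the value of $c_g$ on the tuple with $j$ entries $m+1$ and $h-j$ entries $m$. Then $c_0=1$, and \eqref{ellFE} gives $(N-j)[j]\,c_j=j[N-j]\,c_{j-1}$ for $1\leq j\leq h$. So all $c_j$ are invertible, and
$$\lm(r_{hm+j})=x_m^{h-j}x_{m+1}^j,\qquad0\leq j\leq h,$$
with invertible coefficient. The monomials not divisible by any of these form $\mathfrak{B}_k$. Hence it suffices to verify Buchberger's criterion for the $r_n$. The criterion is valid over $B$ because the leading coefficients are invertible and the homogeneous components have finite rank.

Let $F$ be the free $S_B$-module with basis $e_n$, $n\geq h$. Let $\pi\colon F\to S_B$ be given by $e_n\mapsto r_n$, and let $Z=\ker\pi$. By the leading monomial of a term $Me_n$ we mean $M\lm(r_n)$. Fix $m\geq1$. Denote by $F_m$ the span of the terms whose leading monomial contains a variable $x_i$ with $i<m$. Then $\pi(F_m)\subseteq(x_1,\ldots,x_{m-1})$. Set
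$$R_j=e_{h(m+1)+j}\quad(-h\leq j\leq k),\qquad S'=B[x_{m+1},x_{m+2},\ldots].$$
By \eqref{ellFE}, the element $\sum_i[Ni-n]x_ie_{n-i}$ belongs to $Z$. For $n=h(m+1)+j+m$ the coefficient of $x_mR_j$ in it is $[-h-j]$. Therefore
\begin{equation}\label{lower}
x_mR_j\in\sum_{-h\leq j'<j}S'R_{j'}+F_m+Z,\qquad-h<j\leq k .
\end{equation}

Pairs of relations with coprime leading monomials need no checking. Every other pair has the form $\pi(R_{-s}),\pi(R_j)$ for some $m$, with $1\leq s\leq h$ and $-s<j\leq k$. Let $L$ be the least common multiple of the two leading monomials. It is divisible by exactly $x_m^s$, and it contains no variable of smaller index.

Suppose first that $j\leq s$. Put $p=s+j$ if $j\leq0$, and $p=s$ if $j>0$. Then $x_m^pR_j$ has leading monomial $L$, and $j-p\leq0$. Applying \eqref{lower} repeatedly, we get a homogeneous congruence
\begin{equation}\label{red}
x_m^pR_j\equiv\sum_{t=0}^hb_tR_{-t}\mod F_m+Z,
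\end{equation}
with $b_0,\ldots,b_{h-1}\in S'$ and $b_h\in S'[x_m]$. Apply $\pi$ and set $x_1=\cdots=x_{m-1}=0$. The left side becomes divisible by $x_m^s$. The element $\pi(R_{-t})$ becomes an invertible multiple of $x_m^tx_{m+1}^{h-t}$ plus terms divisible by $x_m^{t+1}$. Comparing powers of $x_m$, we find that $b_t=0$ for $t<s$, and that the largest term of $b_sR_{-s}$ has leading monomial $L$. All other terms on the right of \eqref{red}, and all terms from $F_m$, have leading monomials smaller than $L$. Thus \eqref{red} verifies the criterion for this pair.

If $j>s$, then $L=x_m^sx_{m+1}^{h-s}x_{m+2}^j$ is divisible by the leading monomial of $R_s$. The pairs $(R_{-s},R_s)$ and $(R_s,R_j)$ have both been treated, the second one with $m+1$ in place of $m$. So this case follows from the chain criterion.
\end{proof}

\subsection{On the Andrews--Gordon identities}
The basis is compatible with the initial conditions which describe the other principal subspaces of level $k$.

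\begin{kor}\label{AG}
Let $E=E_k(g_2,g_3)$ with $(g_2,g_3)$ admissible.
\begin{enumerate}
\item[(a)] The substitution $x_i\mapsto x_{i+1}$ induces an isomorphism $E\to E/x_1E$.
\item[(b)] For $0\leq l\leq k$ the monomials in $\mathfrak{B}_k$ with $f_1\leq l$ form a $B$-basis of $E/x_1^{l+1}E$. The generating function of this basis by weight, in a variable $t$, is
$$\prod_{n\geq1,\ n\not\equiv0,\pm(l+1)\bmod 2k+3}\frac1{1-t^n}.$$
\end{enumerate}
\end{kor}

\begin{proof}
Part (a) follows from the translation invariance of $c_g$. For (b), reduction to the basis $\mathfrak{B}_k$ replaces a monomial by smaller ones, so it never decreases the exponent of $x_1$. Hence $x_1^{l+1}E$ is spanned by the basis elements with $f_1>l$. The product formula is Gordon's theorem \cite[Chapter 7]{A}.
\end{proof}

\section{First order deformations}\label{sec4}

\subsection{The linearized equation}
In this section all functions take values in $\CC$. Linearizing \eqref{syzygy} at $c=1$, $\alpha(i,n)=Ni-n$, we obtain
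\begin{equation}\label{lin}
\sum_{a=1}^N(Ni_a-|\ii|)\,\gamma(\ii^{(a)})+\sum_{a=1}^N\beta(i_a,|\ii|)=0,\qquad\ii\in\ZZ_{>0}^N .
\end{equation}
The unknowns are a symmetric function $\gamma$ on $\ZZ_{>0}^h$ and a function $\beta(i,n)$, defined for $i\geq1$ and $n\geq i+h$.

Since $\sum_a(Ni_a-|\ii|)=0$, any three functions $\varphi_1,\varphi_2,\varphi_3$ of one variable give a solution
\begin{equation}\label{trivial}
\gamma(\jj)=\sum_{a=1}^h\varphi_1(j_a)+\varphi_2(|\jj|),\qquad\beta(i,n)=(Ni-n)\big(\varphi_1(i)-\varphi_2(n-i)+\varphi_3(n)\big).
\end{equation}
We call functions $\gamma$ and $\beta$ of these forms \emph{trivial}. Next, expand
$$c_g=1+g_2\gamma_2+g_3\gamma_3+(\text{terms of higher order in }g_2,g_3).$$
By \eqref{ellFE} and \eqref{sigma}, the pairs $(\gamma_2,\beta_2)$ and $(\gamma_3,\beta_3)$ also solve \eqref{lin}, where
$$\beta_2(i,n)=-\frac{(Ni-n)^5}{240},\qquad\beta_3(i,n)=-\frac{(Ni-n)^7}{840}.$$
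The goal of this section is the following result.

\begin{thm}\label{tangent}
If $(\gamma,\beta)$ solves \eqref{lin}, then $\gamma$ is the sum of a trivial function and a linear combination of $\gamma_2$ and $\gamma_3$. The functions $\gamma_2,\gamma_3$ are linearly independent modulo trivial functions.
\end{thm}

We first eliminate $\gamma$ by passing to generating functions. Let
$$D=Nz_N\frac{\partial}{\partial z_N}-\sum_{a=1}^Nz_a\frac{\partial}{\partial z_a},$$
let $H$ be the hyperplane $z_N=1$, and define the algebra
$$\cI=\left\{\Phi\in\CC[z_1,\ldots,z_N]^{\mathfrak{S}_N}\ \middle|\ D\Phi=0\text{ on }H\right\}.$$
For a symmetric polynomial $\Phi$ write $\overline\Phi=\Phi(v,\ldots,v,u)\in\CC[u,v]$. Put $\delta=hu\,\partial_u-v\,\partial_v$, and consider the two subalgebras of $\CC[u,v]$
$$\cP=\{\overline\Phi\mid\Phi\in\cI\},\qquad\cQ=\{f\mid\delta f\text{ is divisible by }(u-1)(v-1)(u-v)\}.$$
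We identify $\beta$ with the linear functional on $\CC[u,v]$ given by $u^{i-1}v^{n-i-h}\mapsto\beta(i,n)$.

\begin{lem}\label{dual}
If $(\gamma,\beta)$ solves \eqref{lin}, then $\beta$ vanishes on $\cP$. The trivial $\beta$ are exactly the functionals which vanish on $\cQ$. In particular, $\cP\subseteq\cQ$.
\end{lem}

\begin{proof}
Let $\Phi=\sum\Phi_\ii\,z_1^{i_1-1}\cdots z_N^{i_N-1}$ be symmetric. Multiply \eqref{lin} by $\Phi_\ii$ and sum over $\ii$. By symmetry, the result is $N$ times the equation
\begin{equation}\label{pair}
\sum_\ii\Phi_\ii\,(Ni_N-|\ii|)\,\gamma(i_1,\ldots,i_h)+\beta(\overline\Phi)=0 .
\end{equation}
The sum is a linear combination of the coefficients of $D\Phi|_H$, so it vanishes for $\Phi\in\cI$.

The operator $\delta$ multiplies $u^{i-1}v^{n-i-h}$ by $Ni-n$. So the trivial $\beta$ are the functionals which factor through $f\mapsto(\delta f|_{v=1},\,\delta f|_{u=1},\,\delta f|_{u=v})$. The kernel of this map is $\cQ$.
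\end{proof}

\begin{lem}\label{restr}
A polynomial $f\in\CC[u,v]$ equals $\overline\Phi$ for some symmetric $\Phi$ if and only if $u-v$ divides $\delta f$.
\end{lem}

\begin{proof}
In the coordinates $u+hv$ and $u-v$, the divisibility condition says that $f$ has no terms linear in $u-v$. Such polynomials form the algebra generated by $u+hv$, $(u-v)^2$ and $(u-v)^3$. Now $u+hv$ is the restriction of $z_1+\cdots+z_N$. The $j$th power sum of the $z_a$ about their mean restricts to $N^{-j}(h^j+(-1)^jh)(u-v)^j$, which is nonzero for $j\geq2$. These elements generate all symmetric polynomials.
\end{proof}

\subsection{Elements of $\cP$}
Let $\Lambda$ be the ring of symmetric functions over $\CC$, with elementary symmetric functions $e_j$ and power sums $p_j$. Let $d$ be the derivation of $\Lambda$ given by $de_j=-(j-1)e_{j-1}$. The logarithm of the generating series of the $e_j$ shows that
$$dp_1=0,\qquad dp_j=jp_{j-1}\quad(j\geq2).$$
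Put $y_a=1-z_a$ and $\yy=(y_1,\ldots,y_N)$.

\begin{lem}\label{lift}
There are symmetric polynomials $E_1,E_2,\ldots$ in $z_1,\ldots,z_N$, with $E_j=0$ for $j>N$, such that $E_j-e_j(\yy)$ is a linear combination of the $e_l(\yy)$ with $l>j$, and $DE_j=-(j-1)E_{j-1}$ on $H$. Hence the homomorphism $e_j\mapsto E_j$ maps $\ker d$ into $\cI$.
\end{lem}

\begin{proof}
Let $F(t)=\prod_a(1+ty_a)$ and $L=t(1+t)\partial_t$. On $H$ we have $y_N=0$, $Dy_N=-h$, and $Dy_a=1-y_a$ for $a<N$. Therefore, on $H$,
$$\frac{DF}{F}=\sum_{a<N}\left(\frac{t(1-y_a)}{1+ty_a}-t\right)=-\frac{LF}{F}.$$
Define $f_1=t$ and $f_{j+1}=Lf_j/j$. Then $f_j$ is monic of degree $j$ and divisible by $t$, so we can write $F=1+\sum_{j=1}^NE_jf_j$. The relation between the $E_j$ and the $e_j(\yy)$ is triangular, as required, and $E_N=e_N(\yy)$ vanishes on $H$. It remains to compare coefficients in $DF=-\sum_jjE_jf_{j+1}$.
\end{proof}

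From now on we use the coordinates $U=1-u$, $V=1-v$ and the ideal $\nn=(U,V)$. Since
$$\overline{e_j(\yy)}=\binom h{j-1}UV^{j-1}+\binom hjV^j,$$
we have $\overline{E_j}\in\nn^j$ and $\overline{E_j}\equiv\binom h{j-1}UV^{j-1}\bmod V^j$. The elements
$$e_1,\qquad e_1e_3-e_2^2,\qquad e_1^2e_4-3e_1e_2e_3+2e_2^3$$
lie in $\ker d$. By Lemma \ref{lift} they give elements $K_1\in\cP\cap\nn$, $K_2\in\cP\cap\nn^4$ and $K_3\in\cP\cap\nn^6$ such that
\begin{equation}\label{K}
\begin{aligned}
K_1&\equiv U&&\bmod V,\\
K_2&\equiv-\tfrac12h(h+1)\,U^2V^2&&\bmod V^3,\\
K_3&\equiv\tfrac13h(h+1)(2h+1)\,U^3V^3&&\bmod V^4 .
\end{aligned}
\end{equation}

The next lemma shows that $\cP$ and $\cQ$ differ only at the point $u=v=1$.

\begin{lem}\label{local}
We have $\cQ\cap\nn^{10h}\subseteq\cP$.
\end{lem}

\begin{proof}
Let $f\in\cQ\cap\nn^{10h}$. We first show that, after subtracting an element of $\cP$, we may assume that $V^{5h}$ divides $f$. Suppose that $f\equiv\psi(U)V^l\bmod V^{l+1}$ with $l<5h$. Then $U^{10h-l}$ divides $\psi$. If $l=1$, the condition $\delta f|_{v=1}=0$ forces $\psi=0$. Otherwise write $l=2a+3b$ with $a,b\geq0$, and $\psi(U)=U^l\psi_1(U)$. By \eqref{K}, a constant multiple of $\psi_1(K_1)K_2^aK_3^b$ is congruent to $f$ modulo $V^{l+1}$. This element lies in $\cP\cap\nn^{10h}$, because $U^{10h-2l}$ divides $\psi_1$. So we may subtract it and increase $l$.

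Assume now that $f\in\cQ$ is divisible by $V^{5h}$. Put $P=e_N(\yy)$ and $P'=e_h(\yy)$. Then
$$P=0\text{ and }DP=-hP'\text{ on }H,\qquad\overline P=UV^h,\qquad\overline{P'}=V^h+hUV^{h-1}.$$
Every symmetric polynomial in $z_1,\ldots,z_h$ is the restriction to $H$ of a symmetric polynomial in $z_1,\ldots,z_N$. Choose a symmetric $\Psi$ with $f=V^{5h}\,\overline\Psi$ on the line $u=1$; a polynomial in $z_1+\cdots+z_N$ will do. Then choose a symmetric $\Psi_1$ with $D(P'^{\,5}\Psi)=P'^{\,4}\Psi_1$ on $H$. The polynomial
$$\Phi=P'^{\,5}\Psi+\tfrac1hPP'^{\,3}\Psi_1$$
belongs to $\cI$. Its restriction $\overline\Phi$ agrees with $f$ on the line $u=1$, and it is divisible by $V^{2h}$ because $h\geq2$.

Thus $f_1=f-\overline\Phi\in\cQ$ is divisible by $V^{2h}$ and vanishes on $u=1$. Since $\delta f_1$ also vanishes on $u=1$, so does $\partial_uf_1$. Hence $f_1=\overline P^{\,2}f_2$ for some polynomial $f_2$. Both $\delta f_1$ and $\delta\overline P$ are divisible by $u-v$, and therefore so is $\delta f_2$. By Lemma \ref{restr}, $f_2=\overline{\Psi_2}$ for some symmetric $\Psi_2$. As $P^2\Psi_2\in\cI$, we conclude that $f_1\in\cP$.
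\end{proof}

\subsection{Three charges on a line}

\begin{pro}\label{codim}
We have $\dim\cQ/\cP\leq2$.
\end{pro}

\begin{proof}
Denote by $\gr_l\cP$ and $\gr_l\cQ$ the spaces of degree $l$ components, in the variables $U,V$, of the elements of $\cP\cap\nn^l$ and $\cQ\cap\nn^l$. By Lemma \ref{local},
$$\dim\cQ/\cP=\sum_{l\geq0}(\dim\gr_l\cQ-\dim\gr_l\cP).$$
Put
$$\Delta=UV(U-V),\qquad w=U+hV .$$
If $f\in\gr_l\cQ$, then $\Delta$ divides $(h\partial_U-\partial_V)f$. The operator $h\partial_U-\partial_V$ has kernel $\CC w^l$ in degree $l$. Consequently
\begin{equation}\label{dimQ}
\dim\gr_l\cQ\leq1\quad(l\leq3),\qquad\dim\gr_l\cQ\leq l-2\quad(l\geq3).
\end{equation}

We now construct elements of the graded algebra $\gr\cP$. By Lemma \ref{lift}, it contains the value at $(V,\ldots,V,U)$ of each homogeneous element of $\ker d$. Let $\phi(t_1,\ldots,t_m)$ be a homogeneous translation invariant polynomial. Replace each monomial $t_1^{j_1}\cdots t_m^{j_m}$ in $\phi$ by $p_{j_1}\cdots p_{j_m}$, with the convention $p_0=0$. The result lies in $\ker d$. To evaluate it, consider three points with charges,
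$$(\xi_1,\xi_2,\xi_3)=(U,V,0),\qquad(q_1,q_2,q_3)=(1,h,-N).$$
The value of $p_j$ is $\sum_aq_a\xi_a^j$ for all $j\geq0$. Hence
$$\sum_{a_1,\ldots,a_m=1}^3q_{a_1}\cdots q_{a_m}\,\phi(\xi_{a_1},\ldots,\xi_{a_m})\in\gr\cP .$$
Take for $\phi$ the polynomial $(t_1-t_2)^{2j}$, or the product of $\prod_{a<b}(t_a-t_b)^2$ with a symmetric translation invariant polynomial in $t_1,t_2,t_3$. Together with the value of $p_1$, this shows that $\gr\cP$ contains
$$w,\qquad I_{2j}=\sum_{a<b}q_aq_b(\xi_a-\xi_b)^{2j}\quad(j\geq1),\qquad\Delta^2s_2^{\,i}s_3^{\,j}\quad(i,j\geq0),$$
where $s_2=U^2-UV+V^2$ and $s_3=(U+V)(2U-V)(U-2V)$.

For $a=1,2,3$ write $\{b,c\}$ for the complement of $a$, and set
$$s=\sum_{a=1}^3q_a(2\xi_a-\xi_b-\xi_c)^2 .$$
Lagrange's identity and the factorization $(\xi_a-\xi_b)^2-(\xi_a-\xi_c)^2=(\xi_c-\xi_b)(2\xi_a-\xi_b-\xi_c)$ give
$$I_2I_6-I_4^2=q_1q_2q_3\,\Delta^2s .$$
So $\Delta^2s\in\gr\cP$ as well.

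To test linear independence, we evaluate at the three points $(U,V)=(1,0)$, $(0,1)$, $(-1,-1)$. At the $a$th of them $\xi_a-\xi_b=\xi_a-\xi_c=1$, and
$$w=q_a,\qquad I_{2j}=-q_a^2,\qquad\Delta=0,\qquad s_2=1,\qquad s=3q_a .$$
The three numbers $q_a^2$ are distinct and nonzero. By the Vandermonde determinant, the values of $w^6,w^2I_4,I_6$ at these points are independent, and so are the values of $w^2,s_2,s$. Therefore $\gr\cP$ contains the following independent elements:
$$\begin{array}{c|l|c}
\text{degree }l&\text{elements of }\gr_l\cP&\text{bound \eqref{dimQ}}\\\hline
\leq3&w^l&1\\
4&w^4,\ I_4&2\\
5&w^5,\ wI_4&3\\
6&w^6,\ w^2I_4,\ I_6,\ \Delta^2&4\\
7&w^7,\ w^3I_4,\ wI_6,\ w\Delta^2&5\\
8&w^8,\ w^4I_4,\ w^2I_6,\ w^2\Delta^2,\ s_2\Delta^2,\ s\Delta^2&6
\end{array}$$
Finally, none of $\Delta,s_2,s_3$ vanishes at $(U,V)=(-h,1)$, because $h\geq2$. So in each degree $l\geq9$ some element $\Delta^2s_2^{\,i}s_3^{\,j}$ is not divisible by $w$. Adding it to $w\gr_{l-1}\cP$, we get $\dim\gr_l\cP\geq l-2$ by induction. Thus the bound \eqref{dimQ} is attained by $\gr\cP$ in all degrees other than $5$ and $7$, and in each of these it is missed by at most one.
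\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
We first check that $\beta_2,\beta_3$ are independent modulo trivial functions. Put $j=n-i$, so that $Ni-n=hi-j$. If a nonzero combination of $\beta_2$ and $\beta_3$ were trivial, then in the region $hi>j$ a polynomial in $hi-j$ of degree $4$ or $6$ would be equal to $\varphi_1(i)-\varphi_2(j)+\varphi_3(i+j)$. Let $T_1,T_2$ be the unit shifts in $i$ and $j$. The operator $(T_1-1)(T_2-1)(T_1-T_2)$ annihilates the latter expression, while it lowers the degree of the polynomial by exactly three. This is a contradiction.

By Lemma \ref{dual} and Proposition \ref{codim}, the annihilator of $\cP$ is therefore spanned by $\beta_2$, $\beta_3$ and the trivial functions. Subtracting known solutions from $(\gamma,\beta)$, we may assume that $\beta=0$. We claim that $\gamma$ is then constant, and hence trivial.

Let $\jj\in\ZZ_{>0}^h$ be nonconstant, with smallest entry $m$. Equation \eqref{lin} at $\ii=(m,\jj)$ is a linear relation between $\gamma(\jj)$ and the values of $\gamma$ on the tuples obtained from $\jj$ by lowering one entry greater than $m$ to $m$. The coefficient of $\gamma(\jj)$ is nonzero, and all coefficients add up to zero. By induction on the number of entries greater than $m$, we get $\gamma(\jj)=\gamma(m,\ldots,m)$. The equation at $\ii=(m,m+1,\ldots,m+1)$ now gives $\gamma(m+1,\ldots,m+1)=\gamma(m,\ldots,m)$, which proves the claim.

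It remains to prove the independence of $\gamma_2$ and $\gamma_3$. Suppose that $\lambda_2\gamma_2+\lambda_3\gamma_3$ is trivial. Subtracting a solution \eqref{trivial}, we get a solution $(0,\beta)$ in which $\beta$ differs from $\lambda_2\beta_2+\lambda_3\beta_3$ by a trivial function. By \eqref{pair}, $\beta$ vanishes on all $\overline\Phi$ with $\Phi$ symmetric. By Lemma \ref{restr} it vanishes on $\cQ$, so it is trivial. Hence $\lambda_2=\lambda_3=0$.
\end{proof}

\section{Classification of deformations}\label{sec5}

\begin{thm}\label{main}
Let $k\geq1$, and let $B$ be a complete Noetherian local $\CC$-algebra with maximal ideal $\mm$ and residue field $\CC$. For all $g_2,g_3\in\mm$ the algebra $E_k(g_2,g_3)$ is a deformation of $W(k\Lambda_0)$ over $B$. Every deformation of $W(k\Lambda_0)$ over $B$ is isomorphic to $E_k(g_2,g_3)$ for exactly one pair $g_2,g_3\in\mm$.
\end{thm}

\begin{proof}
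The first assertion follows from Theorem \ref{basis} and the equality $c_{(0,0)}=1$.

Let $A(c)$ be a deformation with $c\equiv1\bmod\mm$, as in Lemma \ref{basic}(a). Suppose that $c\equiv c_g\bmod\mm^l$ for some $g\in\mm\times\mm$; this holds for $l=1$. By \eqref{ellFE}, the numbers $[Ni-n]$ form a linear syzygy for $c$ modulo $\mm^l$. By Lemma \ref{basic}(c) it lifts to a linear syzygy $\alpha(i,n)$ over $B$. Subtract \eqref{ellFE} from \eqref{syzygy} and reduce modulo $\mm^{l+1}$. We find that
$$\gamma=c-c_g,\qquad\beta(i,n)=\alpha(i,n)-[Ni-n]$$
solve \eqref{lin}, with values in the finite-dimensional space $\mm^l/\mm^{l+1}$. By Theorem \ref{tangent} there are elements $\lambda_2,\lambda_3,\varphi_1(i),\varphi_2(n)$ of $\mm^l$ such that
$$c(\jj)\equiv c_{(g_2+\lambda_2,\,g_3+\lambda_3)}(\jj)\,\big(1+\varphi_2(|\jj|)\big)\prod_{a=1}^h\big(1+\varphi_1(j_a)\big)\mod\mm^{l+1}.$$
So, after changing $g$ by elements of $\mm^l$ and rescaling $c$ by factors in $1+\mm^l$, we have $c\equiv c_g\bmod\mm^{l+1}$. Since $B$ is complete, this process converges, and $A(c)\cong E_k(g_2,g_3)$ for some $g_2,g_3\in\mm$.

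We turn to uniqueness. The space of trivial functions $\gamma$ is the image of the transpose of a linear map defined on finitely supported functions, so it is the annihilator of the kernel of that map. By the last assertion of Theorem \ref{tangent}, there are therefore functionals $\ell_2,\ell_3$, each a finite linear combination of evaluations, which vanish on trivial functions and satisfy $\ell_a(\gamma_a)=1$ and $\ell_a(\gamma_b)=0$ for $a\neq b$. By Lemma \ref{basic}(b), the elements $\ell_2(\log c)$ and $\ell_3(\log c)$ of $\mm$ depend only on the isomorphism class of the deformation $A(c)$. For $c=c_g$ they are power series in $g_2,g_3$ without constant term, with linear parts $g_2$ and $g_3$ respectively. By the formal inverse function theorem they determine $g_2$ and $g_3$.
\end{proof}

In particular, the deformations of $W(k\Lambda_0)$ are unobstructed, and those of any two levels are in natural bijection. We record two further consequences. The first one says that the shift symmetry behind the Rogers--Selberg recursions, which we did not assume, is automatic.

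\begin{kor}
Every deformation $A$ of $W(k\Lambda_0)$ has homogeneous generators $x_1,x_2,\ldots$, lifting the given ones, such that $x_i\mapsto x_{i+1}$ induces an isomorphism $A\to A/x_1A$. For $0\leq l\leq k$ the quotient $A/x_1^{l+1}A$ is a free $B$-module, whose character is the Andrews--Gordon product in Corollary \ref{AG}.
\end{kor}

\begin{proof}
Combine Theorem \ref{main} with Corollary \ref{AG}.
\end{proof}

The second one locates quantum integrability among all deformations. For $q=e^\kappa$, the coefficients of the relation \eqref{quantum} are power series in $\kappa^2$, so the relation makes sense for any $\kappa^2\in\mm$.

\begin{kor}
A deformation of $W(k\Lambda_0)$ over $\CC[[\hbar]]$ is isomorphic to one defined by the quantum integrability relation \eqref{quantum}, with $\kappa^2\in\hbar\,\CC[[\hbar]]$, if and only if its invariants satisfy $g_2^3=27g_3^2$.
\end{kor}

\begin{proof}
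By Remark \ref{qcase}, the relation \eqref{quantum} has invariants $g_2=\frac43\kappa^4$ and $g_3=-\frac8{27}\kappa^6$. Conversely, a nonzero solution of $g_2^3=27g_3^2$ in $\hbar\,\CC[[\hbar]]$ is of this form with $\kappa^2=-9g_3/(2g_2)$, and the zero solution is of this form with $\kappa=0$.
\end{proof}

\begin{rem}
Theorem \ref{main} concerns commutative deformations in the formal neighbourhood of the classical algebra. It does not classify all complex algebras with the same character, nor the noncommutative deformations. For $k=1$, Theorem \ref{basis} gives a flat deformation of the kind proposed in \cite[Conjecture 5.1]{FO}, with generators indexed by the positive integers; we have not compared the two parametrizations.
\end{rem}

\begin{thebibliography}{FJMM}

\bibitem[A]{A}
G. E. Andrews, \emph{The theory of partitions}, Encyclopedia of Mathematics and Its Applications, Vol. 2, Addison-Wesley, 1976.

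\bibitem[BGK]{BGK}
Y. Bai, E. Gorsky, O. Kivinen, \emph{Quadratic ideals and Rogers--Ramanujan recursions}, arXiv:1805.01593.

\bibitem[BD]{BD}
A. A. Belavin, V. G. Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. \textbf{16} (1982), 159--180.

\bibitem[CLM]{CLM}
C. Calinescu, J. Lepowsky, A. Milas, \emph{Vertex-algebraic structure of the principal subspaces of certain $A_1^{(1)}$-modules, II: higher-level case}, J. Pure Appl. Algebra \textbf{212} (2008), 1928--1950.

\bibitem[DF]{DF}
J. Ding, B. Feigin, \emph{Commutative quantum current operators, semi-infinite construction and functional models}, Represent. Theory \textbf{4} (2000), 330--341.

\bibitem[DM]{DM}
J. Ding, T. Miwa, \emph{Quantum current operators I. Zeros and poles of quantum current operators and the condition of quantum integrability}, Publ. RIMS, Kyoto Univ. \textbf{33} (1997), 277--284.

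\bibitem[FJMM]{FJMM}
B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials}, Int. Math. Res. Not. (2003), no. 18, 1015--1034.

\bibitem[FO]{FO}
B. Feigin, A. Odesskii, \emph{Functional equations in algebra}, arXiv:1709.00750.

\bibitem[FS]{FS}
A. V. Stoyanovsky, B. L. Feigin, \emph{Functional models of the representations of current algebras, and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[Ko1]{Ko1}
S. Ko\v{z}i\'c, \emph{Principal subspaces for quantum affine algebra $U_q(A_n^{(1)})$}, J. Pure Appl. Algebra \textbf{218} (2014), 2119--2148.

\bibitem[Ko2]{Ko2}
S. Ko\v{z}i\'c, \emph{Vertex operators and principal subspaces of level one for $U_q(\widehat{\mathfrak{sl}}_2)$}, arXiv:1508.07658.

\bibitem[O]{DLMF}
F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

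\bibitem[W]{W}
M. Ward, \emph{Memoir on elliptic divisibility sequences}, Amer. J. Math. \textbf{70} (1948), 31--74.

\end{thebibliography}

\end{document}
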